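\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{Random items on a line can be divided without envy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
If $n$ agents have independent random utilities for $m$ indivisible items,
then, under mild assumptions, an envy-free allocation is likely to exist
once $m$ is of order $n\log n/\log\log n$. Suksompong asked whether such
allocations are still likely to exist if the items lie on a line and every
agent must receive an interval.

We answer this question affirmatively and determine the required number of
items up to a polylogarithmic factor. For every non-constant distribution
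of utilities on $[0,1]$, an envy-free allocation into intervals exists with
high probability when $m\ge n(\log m)^{C}$, where $C$ is an absolute
constant. For every non-atomic distribution there is a $c>0$ such that, with
high probability, no such allocation exists when $m\le cn\log n$. Thus,
contiguity raises the threshold, but the threshold remains nearly linear in
the number of agents.
\vspace{0.2cm}

\noindent
{\bf AMS Subject classification:} 60C05, 91B32\\
{\bf Keywords:} fair division, random assignment, Brownian motion,
first moment method
\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible items are placed on a line, and that each of
$n\ge2$ agents has an additive utility function on them. An allocation of all
the items is {\em contiguous} if every agent receives an interval. It is
{\em envy-free} if no agent prefers the share of another agent to her own.
One may think of offices along a corridor, or of the days on which a lecture
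hall is available. For a divisible resource, a contiguous envy-free
allocation always exists \cite{St}. For indivisible items this fails already
when $m=1$, and deciding existence is NP-hard \cite{BCEIP}. What can always
be achieved is an envy bounded by the value of two items \cite{Su}, or even
of one item \cite{Bi,Ig}.
\smallskip

Here we ask when the envy can be removed altogether in a random instance.
Fix a probability distribution $\nu$ on $[0,1]$, and let the $nm$ utilities
of the agents for the items be independent samples from $\nu$. We say that an
event holds {\em with high probability} ({\em whp}) if its probability tends
to $1$ in the limit under consideration.

Without contiguity, this model is well understood. Dickerson, Goldman, Karp,
Procaccia and Sandholm \cite{DGKPS} showed that $m=\Omega(n\log n)$ items
suffice for an envy-free allocation to exist whp. Under mild assumptions on
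the density of $\nu$, Manurangsi and Suksompong \cite{MS1,MS2} proved that the
threshold has order $n\log n/\log\log n$ in general, and that $m\ge2n$
suffices if $n$ divides $m$. See \cite{BG} and \cite{Ma} for extensions to
asymmetric and to non-additive utilities. None of these arguments yields
intervals. Suksompong \cite{Su} asked for an analogous existence theorem for
contiguous allocations. As far as we know, no such theorem has been proved.

Our first result shows that contiguity has a cost, even if $n$ divides $m$.

\begin{theo}\label{t:lower}
For every non-atomic distribution $\nu$ there is a $c>0$ such that, if
$n\to\infty$ and $1\le m\le cn\log n$, then whp there is no contiguous
envy-free allocation.
\end{theo}

Our main result is that this cost is at most polylogarithmic.

\begin{theo}\label{t:main}
There is an absolute constant $C$ with the following property. Suppose that
$\nu$ is not concentrated on one point, that $m\to\infty$, and that
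$m\ge n(\log m)^C$. Then whp there is a contiguous envy-free allocation.
Moreover, it can be chosen so that every agent values her own interval more
than any other interval by at least $(m/n)^{1/6}$.
\end{theo}

The number of agents in Theorem~\ref{t:main} may be fixed or may grow with
$m$. The assumption on $\nu$ is necessary, since constant positive utilities
admit no envy-free allocation unless $n$ divides $m$. The proof gives
$C=1001$. We have not tried to optimize this value, and we do not determine
the exact power of the logarithm in the threshold.

Theorem~\ref{t:main} is deduced from a statement about Brownian motions. For
a function $V$ and an interval $I=[x,y]$, write $V(I)=V(y)-V(x)$, and extend
this additively to finite unions of disjoint intervals.

\begin{prop}\label{p:brown}
Let $B_1,\dots,B_n$ be independent standard Brownian motions, and let
$V_i(x)=x+B_i(x)$. Suppose that $s\to\infty$ and
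$s^{1/1000}/\log(ns)\to\infty$. Then whp $[0,ns]$ can be partitioned into
intervals $J_1,\dots,J_n$, in some order, such that
$V_i(J_i)\ge V_i(J_k)+s^{1/5}$ for all $i\ne k$.
\end{prop}

The idea is to use the lengths of the intervals as money. We cut the line
into nearly equal parts and assign them so as to maximize the total utility.
It is well known that the envy can then be removed by payments, computed as
shortest path distances \cite{Ar,HS}, and we make these payments by moving
the cuts. The difficulty is that the payments leave $n-1$ exact ties, while
moving a cut perturbs all the utilities. We show that the ties and near-ties
form a graph with few paths and no short cycles. We then let a sparse set of
agents slide their intervals in the direction they prefer. Along every long
path of near-ties, their gains outweigh the perturbations, and a second, much
smaller, round of payments spreads these gains to everybody.
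\smallskip

Theorem~\ref{t:lower} is proved in Section~\ref{s:lower}. In
Section~\ref{s:assign} we study the near-ties in a random assignment problem,
and in Section~\ref{s:main} we prove Proposition~\ref{p:brown} and
Theorem~\ref{t:main}. The last section contains some remarks and questions.
Logarithms are natural, the parameter tending to infinity is assumed to be
large, and inessential roundings to integers are omitted.

\section{Few items: Proof of Theorem~\ref{t:lower}}\label{s:lower}

We use a first moment argument, which weighs the number of ways to cut the
line against the probability that a given cutting is fair, as was done for
random necklaces in \cite{AEPT}. Every fixed cutting succeeds with
probability at most $n!/n^n$. The point is that this probability drops
quickly when the intervals have different lengths.

Throughout this section, $\nu$ is non-atomic and $R=10^4$. Let $S_k$ denote a
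sum of $k$ independent samples from $\nu$, and let $\Psi_k(x)=\PP(S_k>x)$.

\begin{claim}\label{c:ratio}
There is a constant $A=A(\nu)>0$ such that, for all $k\ge1$ and all $x$, the
inequality $\Psi_k(x)<e^{-Ak}$ implies $\Psi_{k+1}(x)\ge R\,\Psi_k(x)$.
\end{claim}

\noindent{\bf Proof:}\,
Let $\omega$ be the largest point of the support of $\nu$. Choose
$u_0<\omega$ with $\Psi_1(u_0)=1/2$, and call a sample {\em low} if it is at
most $u_0$. Choose $u_A$ with $\Psi_1(u_A)=e^{-A}$. As $A\to\infty$, we have
$u_A\to\omega$, so we may assume that $\omega-u_A\le(\omega-u_0)/(4R)$.

Suppose that $k\ge4R$. The hypothesis forces $x>ku_A$. Hence, among any $k$
samples whose sum exceeds $x$, at most $k/(4R)$ are low. Take $k+1$ samples,
and let $Z$ count the low ones whose removal leaves a sum exceeding $x$. Then
$Z\le k/(4R)+1\le k/(2R)$ and $\EE Z=(k+1)\Psi_k(x)/2$. Therefore,
$\Psi_{k+1}(x)\ge\PP(Z>0)\ge R\,\Psi_k(x)$.

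Suppose now that $k<4R$. We may assume that $x<k\omega$, as otherwise
$\Psi_k(x)=0$. Then $\Psi_{k+1}(x)\ge\Psi_1(k\omega/(k+1))^{k+1}$. This is a
positive constant, and it exceeds $Re^{-A}$ for all $k<4R$ if $A$ is large
enough. \hfill$\Box$
\medskip

Almost surely all utilities are positive, so an agent with an empty share is
envious. We may thus assume that $s:=m/n\ge1$ and that all intervals are
non-empty. Let $\mu$ be the mean of $\nu$, and put $b=50/\mu$ and
$c=1/(4Ab)$.

\begin{claim}\label{c:long}
Whp no contiguous envy-free allocation has an interval with more than $bs$
items.
\end{claim}

\noindent{\bf Proof:}\,
Let $k=\lfloor bs\rfloor$. The sum $S_k$ has mean $\mu k\ge49s$ and variance
at most $\mu k$, so $\PP(S_k\le2s)\le1/10$ by Chebyshev's inequality. In any
allocation, at least $n/2$ agents receive at most $2s$ items. If the
allocation is envy-free and has an interval with more than $bs$ items, then
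all these agents value some fixed $k$ consecutive items at most $2s$. This
has probability at most $m2^n10^{-n/2}=o(1)$. \hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{t:lower}:}\,
Fix a cutting into intervals of sizes $s_1,\dots,s_n\in[1,bs]$. Almost surely
every agent has a unique favorite interval. Let $p_j$ be the probability that
it is the $j$th one. The cutting admits an envy-free assignment if and only
if the $n$ favorites are distinct. Put $f(a)=ae^{-a}$. Since
$\sum_jp_j=1$, the probability of this event is
\begin{equation}\label{e:first}
n!\prod_{j=1}^np_j=\frac{n!\,e^n}{n^n}\prod_{j=1}^nf(np_j)
\le 3\sqrt n\prod_{j=1}^nf(np_j).
\end{equation}

Let $Y$ be the largest of the $n$ values of the intervals for one agent, and
put $a_k=n\,\EE\Psi_k(Y)$. We have
\begin{equation}\label{e:compare}
a_{s_j}\le np_j\le2a_{s_j}.
\end{equation}
Indeed, let $S$ be the value of the $j$th interval, let $S'$ be an
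independent copy of $S$, and let $Y'$ be the largest value of the other
intervals. By symmetry, $a_{s_j}/n=\frac12\PP(\max(S,S')>Y')$, and the last
probability lies between $p_j$ and $2p_j$.

Let $K$ be the $\lceil\sqrt n\,\rceil$th largest of the sizes $s_j$, and let
$1\le k\le K$. By the choice of $c$, we have $e^{-Ak}\ge n^{-1/4}$. At least
$\sqrt n$ intervals have $k$ or more items, and $\Psi_k(S_k)$ is uniform on
$[0,1]$. Hence,
$$
\PP\big(\Psi_k(Y)\ge e^{-Ak}\big)\le(1-n^{-1/4})^{\sqrt n}\le e^{-n^{1/4}}.
$$
Claim~\ref{c:ratio} now gives $a_k\le a_{k+1}/R+ne^{-n^{1/4}}$. With
$\eps=2ne^{-n^{1/4}}$, it follows that
\begin{equation}\label{e:growth}
a_k\le R^{k-k'}a_{k'}+\eps\qquad(1\le k\le k'\le K).
\end{equation}
Let $k^*$ be the largest $k\in[1,K]$ with $a_k\le\sqrt R$, and let $k^*=0$ if
there is none. By \eqref{e:growth}, we have $a_k\le R^{1/2-(k^*-k)}+\eps$ for
$1\le k<k^*$, and $a_k\ge\frac12R^{k-k^*-1/2}$ for $k^*<k\le K$. Note that
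$f(a)\le\min(a,1/e,1/a)$. Using \eqref{e:compare}, we obtain
$f(np_j)\le F(s_j-k^*)$ whenever $s_j\le K$, where
$$
F(0)=1/e,\qquad F(d)=2R^{1/2-|d|}+2\eps\quad(d\ne0).
$$
For every value of $k^*$,
$$
\sum_{1\le k\le bs}F(k-k^*)\le\frac1e+\frac{4\sqrt R}{R-1}+2bs\eps<\frac12.
$$

We sum \eqref{e:first} over all cuttings. There are at most $bs+1$ choices
for $k^*$. Fewer than $\sqrt n$ intervals have size larger than $K$. Their
indices and sizes can be chosen in at most $(1+bsn)^{\sqrt n}$ ways, and for
them we use $f\le1$. Summing over the sizes of the remaining intervals, we
find that the total is at most
$$
3\sqrt n\,(bs+1)(1+bsn)^{\sqrt n}\,2^{-(n-\sqrt n)}=o(1).
$$
Together with Claim~\ref{c:long}, this proves the theorem. \hfill$\Box$

\section{Near-ties in a random assignment}\label{s:assign}

From now on, $n$ and $s$ are as in Proposition~\ref{p:brown}, and
$\lambda=s^{1/1000}$. Thus, $\lambda/\log(ns)\to\infty$, and a union bound
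over polynomially many (in $ns$) events of probability
$e^{-\Omega(\lambda)}$ is harmless. We use the parameters
$$
W=\lambda^{24},\quad M=\lambda^{201},\quad\tau=\lambda^{320},\quad
h=\lambda^{495},\quad D=\lambda^{526},
$$
$$
g=\sqrt{s-2D}=(1+o(1))\lambda^{500},\qquad
\ell=\begin{cases}n&\text{if }n<\lambda^{55},\\
\lambda^{50}&\text{if }n\ge\lambda^{55}.\end{cases}
$$

Let $(w_{jk})$ be an $n\times n$ matrix of independent centered Gaussian
variables of variance $g^2$. Permute its rows so that the diagonal is the
perfect matching of maximum weight. In the complete directed graph on
$[n]=\{1,\dots,n\}$, give the edge $(j,k)$ the length $w_{jj}-w_{jk}$. By
optimality, there are no negative cycles. Let $p_k$ be the distance from $1$
to $k$, and define
$$
t_j=w_{jj}+p_j,\qquad c(j,k)=t_j-p_k-w_{jk}\ge0.
$$
We call $c(j,k)$ the {\em slack} of $(j,k)$. If column $k$ comes with the
payment $p_k$, then $c(j,k)$ is the amount by which agent $j$ prefers column
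$j$ to column $k$. The shortest paths from $1$ form a spanning tree $T$,
directed away from its root $1$, whose edges have zero slack.

Let $\Gamma$ be the directed graph of all edges $(j,k)$, $j\ne k$, with
$c(j,k)\le\tau$. A vertex $j$ is called {\em flexible} if $c(j,k)>4h$ for
all $k\ne j$. All paths and cycles below are directed and have no repeated
vertices. The goal of this section is the following statement.

\begin{prop}\label{p:assign}
Whp all of the following hold.
\begin{itemize}
\item[(i)] $|p_k|\le2\lambda g$ for every $k$.
\item[(ii)] $\Gamma$ has no cycle with at most $\ell$ edges, and it has at
most $\lambda n$ paths with $\ell$ edges.
\item[(iii)] If $n\ge W$, then at least $n/\lambda^3$ vertices are flexible.
\end{itemize}
\end{prop}

\subsection{Conditioning on the tree}

We condition on the optimal basis of the linear program, a device due to Karp
\cite{Ka} and to Dyer, Frieze and McDiarmid \cite{DFM}. Call a pair $(j,k)$
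{\em tight} if $j=k$ or $(j,k)\in T$, and {\em free} otherwise.

Fix the permutation of the rows and the tree $T$. Set $p_1=0$, and require
$c(j,k)=0$ for the tight pairs. The equations $w_{jk}=t_j-p_k-c(j,k)$ then
express the matrix linearly in terms of $p_2,\dots,p_n$, $t_1,\dots,t_n$ and
the slacks of the free pairs. They can be solved recursively along $T$, with
integer coefficients, so this change of variables has determinant $\pm1$. Up
to a null set, the given permutation and tree are the optimal ones if and
only if all free slacks are positive.

Let $\phi$ and $\Phi$ be the density and the distribution function of a
centered Gaussian variable of variance $g^2$, and let $\rho=\phi/\Phi$.
Integrating out the free slacks, we see that $(T,p,t)$ has density
\begin{equation}\label{e:density}
n!\prod_{(j,k)\ \rm tight}\phi(t_j-p_k)\prod_{(j,k)\ \rm free}\Phi(t_j-p_k).
\end{equation}
We record two consequences.
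\begin{itemize}
\item[(a)] Given $(p,t)$, the probability of a tree $T$ is proportional to
$\prod_{(j,k)\in T}\rho(t_j-p_k)$.
\item[(b)] Given $(T,p,t)$, the free slacks are independent. Writing
$x=t_j-p_k$, the conditional probability that a free pair $(j,k)$ has slack
at most $y$ is $1-\Phi(x-y)/\Phi(x)\le\int_{x-y}^x\rho$.
\end{itemize}

The standard Gaussian tail estimate gives $\rho(x)\le(1+|x|/g)/g$. Also,
$(\log\rho)'(x)=-x/g^2-\rho(x)$, which has absolute value at most
$13\lambda/g$ for $|x|\le6\lambda g$. Put $\delta=g/(20\lambda)$. It follows
that
\begin{equation}\label{e:smooth}
\rho(x')\le2\rho(x)\qquad\text{if }|x|,|x'|\le6\lambda g\text{ and }
|x-x'|\le\delta.
\end{equation}
Call $(p,t)$ {\em regular} if, for every $k$, we have $|p_k|\le2\lambda g$,
$|t_k|\le3\lambda g$, and
\begin{equation}\label{e:column}
\sum_{j=1}^n\rho(t_j-p_k)\le\frac{2\lambda^2}g.
\end{equation}

\begin{claim}\label{c:regular}
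Whp $(p,t)$ is regular.
\end{claim}

\noindent{\bf Proof:}\,
Whp all entries satisfy $|w_{jk}|\le\lambda g$. The bounds on $p_k$ and $t_k$
then follow from $c(1,k)\ge0$ and $c(k,1)\ge0$.

Fix $k$, and consider the set of triples $(T,p,t)$ that satisfy these bounds
but violate \eqref{e:column}. Translate this set by decreasing $p_k$ by
$\delta$. (If $k=1$, increase all the other coordinates by $\delta$ instead.)
The differences $t_j-p_k$, $j\in[n]$, increase by $\delta$, and the other
differences in \eqref{e:density} do not change.

Column $k$ has at most two tight pairs. Their factors in \eqref{e:density}
are each multiplied by at least $e^{-1/2}$, and together they contribute at
most $12\lambda/g$ to the sum in \eqref{e:column}. The free pairs therefore
contribute more than $\lambda^2/g$. By \eqref{e:smooth}, the factor $\Phi(x)$
of a free pair is multiplied by
$\exp(\int_x^{x+\delta}\rho)\ge\exp(\delta\rho(x)/2)$. Thus, the translation
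multiplies the density by at least $e^{\lambda/40-1}$, and our set has
probability at most $e^{1-\lambda/40}$. A union bound over $k$ completes the
proof. \hfill$\Box$
\medskip

This proves part (i) of Proposition~\ref{p:assign}. For the other two parts,
we condition on a regular pair $(p,t)$. By (b) and \eqref{e:smooth}, every
free pair satisfies
\begin{equation}\label{e:slack}
\PP\big(c(j,k)\le y\mid T,p,t\big)\le2y\,\rho(t_j-p_k)\qquad(0\le y\le\delta).
\end{equation}
Divide $[-3\lambda g,3\lambda g]$ into at most $121\lambda^2$ intervals of
length at most $\delta$. Partition the vertices $j$ into {\em classes}
according to the interval containing $t_j$.

\subsection{Proof of part (ii) of Proposition~\ref{p:assign}}

Condition on $T$ as well. For $j\ne k$, let $\theta(j,k)=1$ if $(j,k)\in T$,
and let $\theta(j,k)=2\tau\rho(t_j-p_k)$ otherwise. By (b) and
\eqref{e:slack}, the probability that a given set of edges is contained in
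$\Gamma$ is at most the product of their weights $\theta$.

Every vertex has at most one parent in $T$, so \eqref{e:column} gives
$\sum_{j\ne k}\theta(j,k)\le1+4\tau\lambda^2/g$ for every $k$. Building a
path backwards, we see that for $r\le\ell$ the total weight of the paths with
$r$ edges ending at a given vertex is at most
$$
(1+4\tau\lambda^2/g)^{\ell}\le2.
$$
Hence, the expected number of paths in $\Gamma$ with $\ell$ edges is at most
$2n$, and whp their number is at most $\lambda n$.

Every cycle consists of a free pair $(k,j)$ and a path from $j$ to $k$. Let
$N_k$ be the size of the class of $k$. By \eqref{e:smooth} and
\eqref{e:column},
$$
\theta(k,j)\le2\tau\cdot\frac2{N_k}\sum_{i=1}^n\rho(t_i-p_j)
\le\frac{8\tau\lambda^2}{gN_k}.
$$
This bound does not depend on $j$, and $\sum_k1/N_k$ is the number of
non-empty classes. Therefore, the expected number of cycles in $\Gamma$ with
at most $\ell$ edges is at most
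$$
\sum_{k=1}^n2\ell\cdot\frac{8\tau\lambda^2}{gN_k}
=O\Big(\frac{\ell\tau\lambda^4}g\Big)=o(1).
$$
This proves part (ii). \hfill$\Box$

\subsection{Proof of part (iii) of Proposition~\ref{p:assign}}

Let $n\ge W$, and let $U$ be a largest class. Its size $N$ is at least
$n/(121\lambda^2)$, which tends to infinity. Let $L$ be the number of
{\em leaves} of $T$, that is, of vertices with no children.

\begin{claim}\label{c:leaves}
Whp $L>N/20$.
\end{claim}

\noindent{\bf Proof:}\,
We use a switching argument. Consider a tree with $y$ leaves, where
$y+1\le N/10$. Fewer than $y$ vertices have two or more children, so at least
$0.8N$ vertices of $U$ have exactly one child. These vertices form at least
$N^2/4$ unordered pairs. In each pair, one of the vertices, say $j$, is not a
descendant of the other one, $i$. Let $k$ be the child of $i$, and replace the
edge $(i,k)$ by $(j,k)$. The result is a tree rooted at $1$ with $y+1$ leaves.
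By (a) and \eqref{e:smooth}, it is at least half as likely as the original
tree.

To reverse the switching, it is enough to specify the leaf $i$, the vertex $j$
with two children, and one of these children. This can be done in at most
$2(y+1)^2$ ways. Consequently,
$$
\frac{N^2}8\,\PP(L=y)\le2(y+1)^2\,\PP(L=y+1),
$$
and so $\PP(L=y)\le\frac12\PP(L=y+1)$. Iterating, we obtain
$\PP(L\le N/20)=O(2^{-N/20})$. \hfill$\Box$
\medskip

A leaf $j$ that is not flexible has a free pair $(j,k)$ of slack at most
$4h$. By \eqref{e:slack} and \eqref{e:column}, the expected number of such
pairs is at most $16nh\lambda^2/g=O(n/\lambda^3)$. By Markov's inequality,
whp it is $o(n/\lambda^2)$, whereas Claim~\ref{c:leaves} gives
$L=\Omega(n/\lambda^2)$. Thus, whp there are
$\Omega(n/\lambda^2)\ge n/\lambda^3$ flexible vertices. \hfill$\Box$

\section{Many items: Proof of Theorem~\ref{t:main}}\label{s:main}

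We prove Proposition~\ref{p:brown} in the next three subsections. By the
reflection principle and a union bound, whp
\begin{equation}\label{e:modulus}
|B_i(x)-B_i(y)|\le\lambda\sqrt a
\end{equation}
holds for all $i$, for both $a=2D$ and $a=4W\tau$, and for all
$x,y\in[0,ns]$ with $|x-y|\le a$.

Call $C_k=[(k-1)s+D,\,ks-D]$ the $k$th {\em core}. The values $B_j(C_k)$ form
a matrix as in Section~\ref{s:assign}. We generate the Brownian motions in
three independent stages. First, we sample the matrix. Second, we assign its
columns to the cores by a uniformly random bijection, which we call the
{\em placement}. Third, we sample everything else. In particular, the
increments of the $B_j$ outside the cores are independent of the first two
stages.

Fix a matrix that satisfies the conclusions of Proposition~\ref{p:assign}.
After the placement, we renumber the columns and the agents so that column $k$
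belongs to $C_k$ and is matched with agent $k$. The numbers $p_k$ and
$c(j,k)$ and the graph $\Gamma$ are renumbered accordingly. Let $F$ be the
set of flexible vertices if $n\ge W$, and let $F=\emptyset$ if $n<W$.

\subsection{Paying with length}

For $d\in\mathbb R^n$, write
$$
c_d(j,k)=(w_{jj}+d_j)-(w_{jk}+d_k).
$$
Thus, $c_p=c$. Define $d$ by subtracting $2h$ from $p_k$ for every $k\in F$,
and then adding the same constant to all coordinates so that
$\sum_kd_k=0$. We have $|d_k|\le5\lambda^{501}$. For $j\ne k$, the definition
of flexibility shows that $c_d(j,k)\ge2h$ if $j$ or $k$ belongs to $F$, while
$c_d(j,k)=c(j,k)$ otherwise.

We would like agent $k$ to receive an interval of length $s+d_k$ that
contains $C_k$. For this, the partial sums of $d$ have to be small, and we use
the flexible vertices to keep them so. If $n\ge W$, divide $[n]$ into
{\em windows} of consecutive indices, each of size between $W$ and $2W$. If
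$n<W$, take $[n]$ as the only window.

Suppose that $n\ge W$. The columns placed in a given window form a uniform
sample without replacement. By Hoeffding's inequalities for such samples
\cite{Ho}, the sum of $d_k$ over the window has absolute value at most
$\lambda^{514}$, except with probability $2e^{-\lambda^2/100}$. Similarly, the
window contains at least $\lambda^{21}/2$ members of $F$, except with
probability $e^{-\lambda^{21}/8}$. Whp both statements hold for every window.
In that case, we make the sum over each window equal to zero by changing its
flexible coordinates by equal amounts. Each of them changes by at most
$2\lambda^{493}\le h/8$. If $n<W$, the sum is already zero and no change is
needed.

Now place the cuts at $x_k=ks+\sum_{i\le k}d_i$, and let
$I_k=[x_{k-1},x_k]$. Then $x_0=0$, $x_n=ns$, and
$|x_k-ks|\le12\lambda^{525}\le D/2$.

\subsection{Sliding the intervals}

If $n<\lambda^{55}$, we leave the intervals as they are. If
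$n\ge\lambda^{55}$, group the indices into the triples
$\{3i-2,3i-1,3i\}$, leaving out at most two indices. Call $j$ {\em movable}
if it is the middle of a triple, $j\notin F$, and $j-1,j+1\in F$. Every
movable agent $j$ translates $I_j$ by $h/8$ to the left or to the right,
whichever gives the larger value of $V_j$. This changes the lengths of the
two neighboring intervals by $h/8$.

We keep the notation $I_k$ for the resulting intervals, and we update $d$ so
that $|I_k|=s+d_k$. The interval $I_k$ contains $C_k$, and $I_k\setminus C_k$
consists of two intervals of length at most $2D$. Only flexible coordinates
of $d$ have been changed, each by at most $h/4$ in total. Hence, for $j\ne k$,
\begin{equation}\label{e:cd}
c_d(j,k)\ge h\ \text{ if }\{j,k\}\cap F\ne\emptyset,\qquad
c_d(j,k)=c(j,k)\ \text{ otherwise}.
\end{equation}
Furthermore,
\begin{equation}\label{e:adv}
V_j(I_j)-V_j(I_k)=c_d(j,k)+X(j,k),
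\end{equation}
where
$$
X(j,k)=B_j(I_j\setminus C_j)-B_j(I_k\setminus C_k).
$$
By \eqref{e:modulus}, we have $|X(j,k)|\le6\lambda^{264}$ for all $j$ and $k$.
Individual terms $X(j,k)$ may be very negative, but their sums along long
paths of near-ties are not.

\begin{lemma}\label{l:paths}
Whp every path $j_0,j_1,\dots,j_\ell$ in $\Gamma$ that avoids $F$ satisfies
$$
\sum_{i=0}^{\ell-1}X(j_i,j_{i+1})\ge\ell M.
$$
\end{lemma}

\noindent{\bf Proof:}\,
If $n<\lambda^{55}$, then $\ell=n$ and there are no such paths. Suppose that
$n\ge\lambda^{55}$, so that $\ell=\lambda^{50}$. The paths in question are
determined by the matrix, and there are at most $\lambda n$ of them. Fix one
before making the placement.

We first show that many of its vertices are movable. Expose the placement in
steps. In each step, take a vertex among $j_0,\dots,j_{\ell-1}$ that has not
yet been placed. Reveal its position, and then the other two columns in its
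triple, if it lies in one. We can make $\ell/3$ steps, during which at most
$\ell\le n/\lambda^5$ columns are placed. Whatever happened earlier, the
chosen vertex lands in the middle of a triple with probability at least $1/4$.
Given this, both of its neighbors are flexible with probability at least
$(2\lambda^3)^{-2}$. By the Chernoff bound, at least $\ell/(96\lambda^6)$ of
the vertices $j_0,\dots,j_{\ell-1}$ are movable, except with probability
$\exp(-\Omega(\lambda^{44}))$.

Fix a placement with this property for which the statements about windows
hold. If $k\notin F$, then $I_k$ is determined by $B_k$: either $k$ is
movable, or the endpoints of $I_k$ were not moved at all. Reveal the Brownian
motions in the order $B_{j_\ell},B_{j_{\ell-1}},\dots,B_{j_0}$. Consider the
step in which $B_j$ is revealed, where $j=j_i$, $i<\ell$, and put
$k=j_{i+1}$. The interval $I_k$ is already known, so
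$B_j(I_k\setminus C_k)$ is a centered Gaussian variable of variance at most
$4D$.

If $j$ is not movable, then $X(j,k)$ is a centered Gaussian variable of
variance at most $16D$. If $j$ is movable, then $X(j,k)$ is the maximum of two
such variables, one for each direction of sliding. They are jointly Gaussian,
and their difference has variance $h/2$. Therefore, the conditional mean of
$X(j,k)$ is $\frac12\sqrt{h/\pi}\ge\sqrt h/4$.

In both cases, $X(j,k)$ is a $4\sqrt D$-Lipschitz function of a standard
Gaussian vector. By Gaussian concentration \cite[Theorem~5.5]{BLM}, its
conditional distribution satisfies
$\EE e^{\alpha(X-\EE X)}\le e^{8D\alpha^2}$ for all real $\alpha$. The
conditional means do not depend on the earlier steps, and their sum along the
path is at least
$$
\frac{\ell}{96\lambda^6}\cdot\frac{\sqrt h}4\ge2\ell\lambda^{241}.
$$
By the exponential Markov inequality, the probability that the sum in the
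lemma is smaller than $\ell\lambda^{241}$ is at most
$$
\exp\Big(-\frac{(\ell\lambda^{241})^2}{32D\ell}\Big)=e^{-\lambda^6/32}.
$$
Since $M\le\lambda^{241}$, a union bound over the paths proves the lemma.
\hfill$\Box$

\subsection{Spreading the gains}

Assume that all the events shown above to hold whp do hold. The rest of the
construction is deterministic. Give each edge $(j,k)$, $j\ne k$, the new
length
$$
e(j,k)=V_j(I_j)-V_j(I_k)-M.
$$

\begin{claim}\label{c:walk}
Every directed walk has total new length at least $-\tau$.
\end{claim}

\noindent{\bf Proof:}\,
By \eqref{e:cd} and \eqref{e:adv}, every edge has new length at least
$-7\lambda^{264}$. An edge that meets $F$ or does not belong to $\Gamma$ has
new length at least $\tau-7\lambda^{264}$. Note that
$\tau\ge7\ell\lambda^{264}$.

Consider a walk with exactly $\ell$ edges. If it uses an edge that meets $F$
or does not belong to $\Gamma$, then its total length is non-negative.
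Otherwise, it is a walk in $\Gamma$ that avoids $F$. By
Proposition~\ref{p:assign}(ii), it has no repeated vertices, so its total
length is non-negative by Lemma~\ref{l:paths}. An arbitrary walk splits into
walks with $\ell$ edges and a remainder with fewer than $\ell$ edges. The
remainder has length at least $-7\ell\lambda^{264}\ge-\tau$. \hfill$\Box$
\medskip

\noindent{\bf Proof of Proposition~\ref{p:brown}:}\,
Let $z_k$ be the infimum of the new lengths of all walks ending at $k$,
including the walk with no edges. By Claim~\ref{c:walk}, we have
$-\tau\le z_k\le0$. Moreover, $z_k\le z_j+e(j,k)$, that is,
\begin{equation}\label{e:z}
V_j(I_j)+z_j\ge V_j(I_k)+z_k+M\qquad(j\ne k).
\end{equation}

We modify $z$ to obtain a vector $z'$ whose sum over every window is zero. If
$n<W$, we add the same constant to all coordinates. If $n\ge W$, we change the
flexible coordinates in each window by equal amounts, which are at most
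$4\lambda^{323}$ in absolute value. The inequalities \eqref{e:z} remain true
for $z'$. This is clear if $j,k\notin F$. If $j$ or $k$ belongs to $F$, then
\eqref{e:cd} and \eqref{e:adv} give
$$
V_j(I_j)+z'_j-V_j(I_k)-z'_k\ge h-6\lambda^{264}-\tau-8\lambda^{323}\ge M.
$$

Move the $k$th cut by $\sum_{i\le k}z'_i$, and let $J_1,\dots,J_n$ be the new
intervals. The endpoints $0$ and $ns$ stay in place, and every other cut moves
by at most $4W\tau=4\lambda^{344}$. We have $|J_k|=|I_k|+z'_k$, so
\eqref{e:modulus} shows that $V_j(J_k)$ differs from $V_j(I_k)+z'_k$ by at
most $4\lambda^{173}$. Therefore, for all $j\ne k$,
$$
V_j(J_j)-V_j(J_k)\ge M-8\lambda^{173}\ge\lambda^{200}=s^{1/5},
$$
as required. \hfill$\Box$

\subsection{From Brownian motions to items}

We use the strong approximation theorem of Koml\'os, Major and Tusn\'ady
\cite{KMT}. For a bounded distribution with mean $\mu$ and variance
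$\sigma^2>0$, it provides a constant $K$ and a coupling of the partial sums
$S_k$ with a standard Brownian motion $B$ such that, for all $m\ge1$ and
$x>0$,
$$
\PP\Big(\max_{k\le m}|S_k-\mu k-\sigma B(k)|>K\log m+x\Big)\le Ke^{-x/K}.
$$

\noindent{\bf Proof of Theorem~\ref{t:main}:}\,
Take $C=1001$. Since $\nu$ is not concentrated on one point, its mean $\mu$
and its variance $\sigma^2$ are positive. Let $S_i(k)$ be the utility of agent
$i$ for the first $k$ items. Apply the coupling independently to the
$n\le m$ agents, with $x=3K\log m$. Whp none of the resulting Brownian motions
$\widetilde B_i$ oscillates by more than $\log m$ on a unit subinterval of
$[0,m]$. Hence, whp
\begin{equation}\label{e:kmt}
S_i(\lfloor x\rfloor)=\mu x+\sigma\widetilde B_i(x)+O(\log m)
\end{equation}
uniformly over all $i$ and all real $x\in[0,m]$.

Put $\kappa=\mu/\sigma$. The processes
$B_i(y)=\kappa\widetilde B_i(y/\kappa^2)$ are independent standard Brownian
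motions, and
$$
\mu x+\sigma\widetilde B_i(x)=\frac\sigma\kappa\big(y+B_i(y)\big),
\qquad\text{where }y=\kappa^2x.
$$
The assumption $m/n\ge(\log m)^{1001}$ allows us to apply
Proposition~\ref{p:brown} with $s=\kappa^2m/n$. Transfer the resulting
partition to $[0,m]$, and round every cut down to an integer. By
\eqref{e:kmt}, every agent prefers her own interval to each of the others by
at least
$$
\frac\sigma\kappa\,s^{1/5}-O(\log m)\ge(m/n)^{1/6}.
$$
This completes the proof. \hfill$\Box$

\section{Concluding remarks and open problems}

For non-atomic utilities, we have shown that the number of items needed for a
contiguous envy-free allocation lies between $\Omega(n\log n)$ and
$n(\log n)^{O(1)}$.
\begin{itemize}
\item
We suspect that the lower bound gives the correct order. A proof would need
new ideas. When $m/n$ is of order $\log n$, the relevant slacks are comparable
to the value of a single item, while the error in \eqref{e:kmt} is already of
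order $\log m$.
\item
Every envy-free allocation is {\em proportional}: each agent receives at least
a $1/n$ fraction of her total utility. Thus, Theorem~\ref{t:main} also yields
contiguous proportional allocations. Theorem~\ref{t:lower} says nothing about
this weaker requirement.
\item
The items may be the vertices of a graph, with every share required to be
connected \cite{BCEIP}. Theorem~\ref{t:main} applies to every graph with a
Hamilton path, in particular to cycles and grids. Grids have many more
connected partitions than paths. Is their threshold $o(n\log n)$?
\item
Our construction uses the fact that all agents have the same mean utility per
item, so that length serves as a common currency. It would be interesting to
treat the model of \cite{BG}, in which every agent has her own distribution.
\end{itemize}

\end{document}
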